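# Maximal number fluctuations of bosons with prescribed fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the number fluctuations of $N$ bosons can be when their one-body density matrix is prescribed. For every one-body observable on finitely many modes, the maximal variance is $N^2C+NK+o(N)$. The coefficient $K$, previously known in general only within a factor of two, is a weighted sum of Bogoliubov zero-point energies. We also prove a two-sided bound that holds for every $N$ and does not involve the number of modes. The results are applied to double wells and lattices. For $s$ equivalent sites, the bound $N^2(s-1)/s^2$ is replaced by the optimal function of the condensate fraction, through order $N$.

## I. Introduction

Atom counting gives direct access to the number fluctuations of a trapped Bose gas. Fragmentation is defined by the one-body reduced density matrix (RDM) and is harder to observe. It is therefore useful to know how the two constrain each other.

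Sakmann, Streltsov, Alon and Cederbaum [1] showed that the number variance of a site is at most $N^2/4$, and at most $N^2(s-1)/s^2$ if there are $s$ equivalent sites. Their bounds do not depend on the fragmentation, which they discussed through examples.

More is known when the RDM is fixed. For two modes, Sørensen and Mølmer [2] obtained the minimal variance numerically and bounded it analytically. Density-matrix functional theory gives exact two-mode results for two particles and expansions near complete condensation [3,4]. The closest result for any number of modes is due to Tóth and Pitrik [5], who build on the convex-roof formula for the quantum Fisher information [6,7]. Their Theorems 1 and 2, formulated for ferromagnets, amount in our notation to

$$N^2C+NF\le \max\Delta A^2\le N^2C+(2N-1)F. \tag{1}$$

Here $4F$ is the quantum Fisher information of the RDM, and $C+F$ is the one-particle variance. Equation (1) fixes the leading order and leaves a factor of two open in the next.

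Here we close this gap. We find the exact coefficient $K$ of $N$ for every RDM and every one-body observable. For an RDM of full rank with $F>0$, neither side of Eq. (1) gives the right coefficient. We also strengthen the upper bound at every finite $N$ and add a lower bound on the variance. Finally, we solve the problem for equivalent sites, which involves all site occupations at once and is not settled by Eq. (1) even at leading order.

Section II proves the general theorems, and Sec. III introduces the lattice notation. Double wells are treated in Sec. IV and lattices in Sec. V. Section VI collects the results.

## II. Variance theorems at fixed density matrix

Consider $N\ge2$ bosons with one-particle space $\mathbb C^d$, in a pure or mixed state whose RDM $\gamma$ is normalized to unit trace. For a one-particle operator $o$, let $o^{(j)}$ act on particle $j$ and put $d\Gamma(o)=\sum_j o^{(j)}$.

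Let $a=(a_1,\dots,a_\ell)$ be commuting Hermitian operators. We write $\hat A_i=d\Gamma(a_i)$, $\Delta A^2=\sum_i\Delta A_i^2$ and $\bar a=\mathrm{Tr}\,\gamma a$. For a normalized orbital $\phi$, let $\langle a\rangle_\phi=\langle\phi|a|\phi\rangle\in\mathbb R^\ell$. Define

$$V=\sum_i\mathrm{Tr}\,\gamma(a_i-\bar a_i)^2,\qquad C=\sup\sum_kp_k\,|\langle a\rangle_{\psi_k}-\bar a|^2,\qquad F=V-C. \tag{2}$$

The supremum runs over all decompositions $\gamma=\sum_kp_k|\psi_k\rangle\langle\psi_k|$ into normalized, not necessarily orthogonal, orbitals.

### A. Bounds for finite particle number

**Theorem 1.** *Every $N$-boson state with RDM $\gamma$ satisfies*

$$\left|\frac{\Delta A^2}{N}-F-\frac{NC}{2}\right|\le\frac12\sqrt{N^2C^2+4(N-1)CF}. \tag{3}$$

*Proof.* Shift $a$ so that $\bar a=0$. Put $x=\Delta A^2/N$, $c_{12}=\langle a^{(1)}\cdot a^{(2)}\rangle$ and $S=\sum_{j\ge2}a^{(j)}/(N-1)$. Permutation symmetry gives

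$$x=V+(N-1)c_{12},\qquad \langle|S|^2\rangle=\frac{V+(N-2)c_{12}}{N-1}.$$

Measure particles $2,\dots,N$ in a common eigenbasis of the $a_i$. An outcome $\omega$ has probability $p_\omega$, fixes a value $S_\omega$ of $S$, and leaves particle 1 in a state $\gamma_\omega$. Since $\sum_\omega p_\omega\gamma_\omega=\gamma$, diagonalizing each $\gamma_\omega$ and using convexity gives $\sum_\omega p_\omega|\mathrm{Tr}\,\gamma_\omega a|^2\le C$.

Moreover, $c_{12}=\sum_\omega p_\omega S_\omega\cdot\mathrm{Tr}\,\gamma_\omega a$. The Cauchy–Schwarz inequality thus yields $c_{12}^2\le C\langle|S|^2\rangle$, that is, $(x-V)^2\le C[V+(N-2)x]$. With $V=C+F$ this reads

$$x^2-(2F+NC)x+FV\le0, \tag{4}$$

which is Eq. (3). ∎

The point $x=NC+(2-1/N)F$ lies to the right of the vertex of the parabola in Eq. (4), whose value there is $F^2(1-1/N)^2$. Theorem 1 therefore implies the upper bound in Eq. (1), and is strictly stronger whenever $F>0$. It also gives $\Delta A^2\le N^2V$, which contains both lattice bounds of Ref. [1].

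### B. The maximum to second order

Let $\gamma>0$. Suppose that there is a Hermitian operator $h$ for which

$$\mathcal E(\phi)=\langle h\rangle_\phi-|\langle a\rangle_\phi|^2$$

has the following properties.

1. There are subspaces $\mathcal W_1,\dots,\mathcal W_n$ and distinct points $y_1,\dots,y_n\in\mathbb R^\ell$ such that $\mathcal E(\phi)=0$ and $\langle a\rangle_\phi=y_m$ for all unit vectors $\phi\in\mathcal W_m$.
2. For some $c>0$ and all unit vectors, $\mathcal E(\phi)\ge c\min_m\|Q_m\phi\|^2$, where $Q_m$ projects onto $\mathcal W_m^\perp$.
3. $\gamma$ has a decomposition into orbitals from the zero set $Z$ of $\mathcal E$.

We construct such an $h$ in each application. Averaging $\mathcal E\ge0$ over decompositions of $\gamma$ shows that $C=\mathrm{Tr}\,\gamma h-|\bar a|^2$.

For $t\in\mathbb R^\ell$ put $G(t)=h-2t\cdot a+|t|^2$. Then

$$\langle G(t)\rangle_\phi=\mathcal E(\phi)+|t-\langle a\rangle_\phi|^2\ge0, \tag{5}$$

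so $G_m=G(y_m)$ has kernel $\mathcal W_m$. For $\psi\in\mathcal W_m$, the vectors $v_i(\psi)=(a_i-y_{m,i})\psi$ lie in $\mathcal W_m^\perp$, by property 1 and polarization. On the Fock space over $\mathcal W_m^\perp$ define

$$\mathbb H_\psi=d\Gamma(G_m)-\sum_i\big[b(v_i(\psi))+b^\dagger(v_i(\psi))\big]^2, \tag{6}$$

where $b^\dagger(v)$ creates a boson in $v$.

The classical form of Eq. (6) is the second variation of $\mathcal E$ at $\psi$ along $\mathcal W_m^\perp$, which is positive definite by property 2. Hence $\mathbb H_\psi$ has a unique Gaussian ground state, containing only even particle numbers. Its energy $-e(\psi)\le0$ is continuous on $Z$. Put

$$K=\max\Big\{\sum_kp_k\,e(\psi_k):\ \gamma=\sum_kp_k|\psi_k\rangle\langle\psi_k|,\ \psi_k\in Z\Big\}. \tag{7}$$

By compactness and Carathéodory's theorem, the maximum exists and is unchanged if probability measures on $Z$ are allowed.

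**Theorem 2.** *Under these assumptions, the maximum over $N$-boson states with RDM exactly $\gamma$ is*

$$\max\Delta A^2=N^2C+NK+o(N). \tag{8}$$

*The same formula holds if only pure states are admitted.*

The proof uses two tools from rigorous Bogoliubov theory: localization in the number of excitations [8,9] and the c-number substitution [10]. Here the RDM is prescribed and $Z$ may contain continuous families, so we give the argument in full.

*Proof.* Let $H=N\,d\Gamma(h)-\sum_i\hat A_i^2$. States with RDM $\gamma$ obey $\Delta A^2=N^2C-\langle H\rangle$, so we must show that $\min\langle H\rangle=-NK+o(N)$. For each $m$,

$$H=N\,d\Gamma(G_m)-\sum_iD_i^2,\qquad D_i=d\Gamma(a_i-y_{m,i}). \tag{9}$$

We write $\mathcal N_m=d\Gamma(Q_m)$, and $\gamma[\Xi]$ for the RDM of a vector $\Xi$, with trace $\|\Xi\|^2$. Error terms depend on the cutoff $L$ introduced below only where a subscript says so.

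*Step 1: a rough bound.* Choose $\delta>0$ so that the $y_m$ are more than $6\delta$ apart. There is $c_0>0$ such that

$$G(t)\ge c_0Q_m\ \text{ if }|t-y_m|\le3\delta,\qquad G(t)\ge c_0\ \text{ if }\min_m|t-y_m|\ge\delta/2. \tag{10}$$

For orbitals near $\mathcal W_m$, the first inequality follows from Eq. (5) and property 2. In all remaining cases Eq. (5) has no zero, and compactness applies.

Put $T=\hat A/N$ and $T_j=T-a^{(j)}/N$. The components of $T_j$ commute with all operators on particle $j$. We have $H=N\sum_j\big(h^{(j)}-2T\cdot a^{(j)}+|T|^2\big)$, and replacing $T$ by $T_j$ changes each summand by $O(1/N)$. Therefore

$$H\ge N\sum_jG(T_j)^{(j)}-c_1N\ge-c_1N. \tag{11}$$

*Step 2: separating the branches.* Let $\Psi$ have RDM $\gamma$. A mixed state is first purified with an ancilla on which no operator acts. Since $K\ge0$, we may assume $\langle H\rangle\le0$.

Choose Lipschitz functions with $\sum_{m=0}^n\chi_m^2=1$, such that for $m\ge1$ the function $\chi_m$ equals one within distance $\delta$ of $y_m$ and vanishes beyond $2\delta$. Put $\Psi_m=\chi_m(T)\Psi$. Any operator $O$ satisfies

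$$O=\sum_m\chi_mO\chi_m+\tfrac12\sum_m[\chi_m,[\chi_m,O]]. \tag{12}$$

Because $\chi_m(T)=\chi_m(T_j)+O(1/N)$, the double commutator with an operator on particle $j$ is $O(N^{-2})$. The $\hat A_i$ commute with $T$. Hence

$$\langle H\rangle=\sum_m\langle\Psi_m|H|\Psi_m\rangle+O(1),\qquad\gamma=\sum_m\gamma[\Psi_m]+O(N^{-2}).$$

For large $N$, Eqs. (10) and (11) now give

$$c_0N^2\|\Psi_0\|^2+c_0N\sum_{m\ge1}\langle\Psi_m|\mathcal N_m|\Psi_m\rangle\le c_1N+O(1).$$

Thus $\|\Psi_0\|^2=O(1/N)$ and $\langle\Psi_m|\mathcal N_m|\Psi_m\rangle=O(1)$.

*Step 3: cutting off the excitations.* Fix $L\ge1$ and nonnegative Lipschitz functions with $\theta_1^2+\theta_2^2=1$, where $\theta_1=1$ on $[0,\frac12]$ and $\theta_1=0$ on $[1,\infty)$. Put $\Xi_m=\theta_1(\mathcal N_m/L)\Psi_m$. Markov's inequality gives $\|\theta_2(\mathcal N_m/L)\Psi_m\|^2=O(1/L)$.

In Eq. (9), $d\Gamma(G_m)$ commutes with $\mathcal N_m$. Each $D_i$ changes $\mathcal N_m$ by at most one and has norm $O(\sqrt{NL})$ on $\mathcal N_m\le L+2$. The double commutators in Eq. (12), now with $\theta_1$ and $\theta_2$, are therefore $O(NL/L^2)$. Applying Eq. (11) to the discarded parts, we find

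$$\langle H\rangle\ge\sum_{m\ge1}\langle\Xi_m|H|\Xi_m\rangle-O(N/L)-O(1),\qquad \gamma=\sum_{m\ge1}\gamma[\Xi_m]+O(L^{-1/2}+N^{-1}). \tag{13}$$

*Step 4: c-number substitution.* Fix $m$ and an orthonormal basis $\varphi_\alpha$ of $\mathcal W_m$. On $\mathcal N_m\le L$,

$$D_i=\sum_\alpha\big[b^\dagger(\varphi_\alpha)\,b(v_i(\varphi_\alpha))+\text{h.c.}\big]+O_L(1).$$

Let $|z\rangle$, $z\in\mathcal W_m$, be Glauber coherent states with $\int dz\,|z\rangle\langle z|=1$. The partial overlap $\Xi(z)=\langle z|\Xi_m\rangle$ contains at most $L$ bosons, all in $\mathcal W_m^\perp$. Antinormal ordering of the $\mathcal W_m$ modes changes $D_i^2$ by $O_L(1)$, so

$$\|D_i\Xi_m\|^2=\int dz\,\big\|[b(v_i(z))+b^\dagger(v_i(z))]\,\Xi(z)\big\|^2+O_L(\sqrt N).$$

Between $N-L$ and $N$ bosons occupy $\mathcal W_m$. Hence $\int dz\,(|z|^2-N)^2\|\Xi(z)\|^2=O_L(N)$, and replacing $z$ by $\sqrt N\hat z$, with $\hat z=z/|z|$, costs $O_L(\sqrt N)$. Using $\mathbb H_{\hat z}\ge-e(\hat z)$, we obtain

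$$\langle\Xi_m|H|\Xi_m\rangle\ge-N\int dz\,e(\hat z)\|\Xi(z)\|^2-O_L(\sqrt N).$$

In the same way, $\gamma[\Xi_m]=\int dz\,|\hat z\rangle\langle\hat z|\,\|\Xi(z)\|^2+O_L(N^{-1/2})$.

Summing over $m$ and using Eq. (13) produces a positive measure $\nu$ on $Z$ with

$$-\frac{\langle H\rangle}{N}\le\int e\,d\nu+O(L^{-1})+O_L(N^{-1/2}),\qquad\int|\psi\rangle\langle\psi|\,d\nu=\gamma+O(L^{-1/2})+O_L(N^{-1/2}).$$

Let $N\to\infty$ and then $L\to\infty$. Every weak limit point of $\nu$ is a decomposition of $\gamma$, and $e$ is continuous. This proves $\langle H\rangle\ge-NK-o(N)$.

*Step 5: trial states.* Take an optimal decomposition in Eq. (7), with pairwise nonparallel $\psi_k$. Truncate the ground state of $\mathbb H_{\psi_k}$ to at most $L$ particles and normalize it. Then fill each component up to $N$ bosons by adding particles in $\psi_k$. The resulting vector $\Phi_k$ satisfies

$$\langle\Phi_k|H|\Phi_k\rangle=-N[e(\psi_k)-\varepsilon_{k,L}]+O_L(\sqrt N),\qquad\gamma[\Phi_k]=|\psi_k\rangle\langle\psi_k|+O_L(1/N), \tag{14}$$

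where $\varepsilon_{k,L}\to0$ as $L\to\infty$. The first relation follows from Eq. (9), since $b(\psi_k)$ acts as $\sqrt N+O_L(N^{-1/2})$. The second holds because only even excitation numbers occur.

It remains to match $\gamma$ exactly. For a density matrix $\sigma$ with $\|\sigma-\gamma\|\le R/N$, write

$$\sigma^{1/2}\gamma^{-1/2}\sqrt{p_k}\,\psi_k=\sqrt{p_k'}\,U_k\psi_k,$$

with unitaries $U_k=1+O(R/N)$ that depend continuously on $\sigma$. The weights $p_k'$ and orbitals $U_k\psi_k$ decompose $\sigma$. Define the normalized state

$$\Psi_\sigma\propto\sum_k\sqrt{p_k'}\;U_k^{\otimes N}\Phi_k. \tag{15}$$

Each branch consists of polynomially many product vectors with at least $N-L$ factors $U_k\psi_k$. Overlaps and one- and two-body matrix elements between different branches are therefore exponentially small in $N$.

Consequently $\|\gamma[\Psi_\sigma]-\sigma\|\le c_L/N$ for large $N$, with $c_L$ independent of $R$. For $R=c_L$, the continuous map $\sigma\mapsto\gamma+\sigma-\gamma[\Psi_\sigma]$ sends the ball into itself. At a fixed point, which exists by Brouwer's theorem, $\gamma[\Psi_\sigma]=\gamma$.

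For $\psi_k\in\mathcal W_m$, the rotation $U_k$ changes each $D_i$ by $O_L(1)$. It also changes $N\langle d\Gamma(G_m)\rangle$ by $O_L(1)$, by Eq. (14) and $G_m\psi_k=0$. Thus

$$\langle\Psi_\sigma|H|\Psi_\sigma\rangle=-NK+N\sum_kp_k\varepsilon_{k,L}+O_L(\sqrt N).$$

Letting $N\to\infty$ and then $L\to\infty$ completes the proof. ∎

### C. A single observable

For $\ell=1$ a suitable $h$ always exists. Let $\lambda_k>0$ be the eigenvalues of $\gamma$. In its eigenbasis define

$$X_{kl}=\frac{2\lambda_k}{\lambda_k+\lambda_l}\,a_{kl},\qquad Y_{kl}=\frac{2\sqrt{\lambda_k\lambda_l}}{\lambda_k+\lambda_l}\,a_{kl}.$$

The matrix $Y$ is Hermitian, and $X=\gamma^{1/2}Y\gamma^{-1/2}$. An orthonormal eigenbasis $\eta_k$ of $Y$ gives a decomposition of $\gamma$ into eigenvectors of $X$, through $\sqrt{p_k}\,\psi_k=\gamma^{1/2}\eta_k$. This decomposition and the value of $C$ below are known from the convex-roof problem [6,7].

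**Theorem 3.** *For every Hermitian $a$ and every $\gamma>0$, Eq. (8) holds. The $\mathcal W_m$ are the eigenspaces of $X$, the $y_m$ are its eigenvalues, and*

$$C=\sum_{k,l}\frac{2\lambda_k\lambda_l}{\lambda_k+\lambda_l}|a_{kl}|^2-\bar a^2,\qquad e(\psi)=\frac12\Big[\mathrm{Tr}\,B-\big\|(1-|\psi\rangle\langle\psi|)B\big\|_1\Big], \tag{16}$$

*where $B=(X-y_m)(X-y_m)^\dagger$ for $\psi\in\mathcal W_m$, and $\|\cdot\|_1$ is the trace norm. If $Y$ has simple spectrum, $K=\sum_kp_ke(\psi_k)$ for the decomposition above. If $F>0$, then $F<K<2F$.*

*Proof.* Take $h=X^\dagger X$. Since $X+X^\dagger=2a$, we have $G(t)=(X-t)^\dagger(X-t)$ and $\mathcal E(\phi)=\|(X-\langle a\rangle_\phi)\phi\|^2$. This gives property 1, and property 3 was noted above.

Since $X$ is diagonalizable, there is $c>0$ with $\|(X-t)\phi\|^2\ge c\|Q_m\phi\|^2$ whenever $y_m$ is an eigenvalue nearest to $t$. This gives property 2. Evaluating $\mathrm{Tr}\,\gamma X^\dagger X$ gives $C$. For simple spectrum the weights in Eq. (7) are unique, because the eigenvectors are linearly independent.

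Put $M=X-y_m$, so that $G_m=M^\dagger M$ and $v=v(\psi)=M^\dagger\psi/2$. Choose an eigenbasis of $G_m$ in which $v$ is real. In terms of oscillator coordinates $x$ and momenta $p$,

$$\mathbb H_\psi=\tfrac12\big[p\,G_m\,p+x\,(G_m-4|v\rangle\langle v|)\,x-\mathrm{Tr}\,G_m\big].$$

Summing the normal-mode frequencies gives

$$e(\psi)=\tfrac12\mathrm{Tr}\Big[G_m-\big(G_m^2-4G_m^{1/2}|v\rangle\langle v|G_m^{1/2}\big)^{1/2}\Big].$$

Write $M=UG_m^{1/2}$ with $U$ unitary. Conjugation by $U$ turns $G_m$ into $B$, and the operator under the root into $B(1-|\psi\rangle\langle\psi|)B$. This proves Eq. (16).

Every decomposition in Eq. (7) satisfies $\sum_kp_k\|v(\psi_k)\|^2=V-C=F$, and $e=0$ when $v=0$. It therefore suffices to show $\|v\|^2<e<2\|v\|^2$ for $v\ne0$.

The vacuum has energy $-\|v\|^2$ and is not an eigenvector of $\mathbb H_\psi$, which gives the first inequality. For the second, put $Q=1-|\psi\rangle\langle\psi|$. Then $\|QB\|_1\ge\mathrm{Tr}\,QB=\mathrm{Tr}\,B-4\|v\|^2$. Equality would make $QB$ Hermitian, so that $B\psi=4\|v\|^2\psi$. Then $\psi$ would lie in both the range and the kernel of the diagonalizable matrix $M$, which is impossible. ∎

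Full rank is no restriction for Eq. (8). If $\Pi$ projects onto the support of $\gamma$, the variance of $d\Gamma(a)$ equals that of $d\Gamma(\Pi a\Pi)$ plus $N\,\mathrm{Tr}\,\gamma a(1-\Pi)a$. One applies Theorem 3 on the support and adds this term.

## III. Definitions

We now take the one-particle space to be spanned by orthonormal site orbitals $|1\rangle,\dots,|s\rangle$. The occupation of site $i$ is $\hat n_i=d\Gamma(|i\rangle\langle i|)$, and $\Delta n_i^2$ is its variance. The natural occupations are $N\lambda_1\ge N\lambda_2\ge\dots$, and $f=\lambda_1$ is the condensate fraction. The uniform orbital is $|g\rangle=s^{-1/2}\sum_i|i\rangle$.

We call the sites *equivalent* if the density operator is invariant under the cyclic shift $i\to i+1$. In that case we write $\Delta n^2$ for the common variance.

For numbers $G>4W\ge0$, the oscillator $Gb^\dagger b-W(b+b^\dagger)^2$ has ground-state energy $-\kappa(G,W)$, where

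$$\kappa(G,W)=\tfrac12\Big[G-\sqrt{G(G-4W)}\Big].$$

## IV. Two-mode states

For a double well take $a=\sigma_z/2$ and $\gamma=(1+r\sigma_x+r_z\sigma_z)/2>0$, where $r=2|\gamma_{12}|$ is the coherence between the wells. The conditions $X+X^\dagger=2a$ and $X\gamma=\gamma X^\dagger$ determine $X=(\sigma_z-ir\sigma_y)/2$. It follows that $C=\lambda_1\lambda_2$ and $F=r^2/4$.

Both branches have $\mathrm{Tr}\,G_m=1$ and $\|v\|^2=r^2/4$, so $e=\kappa(1,r^2/4)$. Therefore

$$\max\Delta n_i^2=N^2\lambda_1\lambda_2+\frac N2\Big(1-\sqrt{1-r^2}\Big)+o(N). \tag{17}$$

For $r_z=0$ this is the Legendre transform of the known large-$N$ energy of the Lipkin–Meshkov–Glick model [11], which provides an independent check.

The two-orbital mean-field states of Ref. [1] have variance at most $N^2\lambda_1\lambda_2/2+N/4$. At leading order they reach no more than half of what their fragmentation allows.

For $r_z=0$, the lower bound of Theorem 1 reads

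$$\Delta n_i^2\ge\tfrac12\Big[\Lambda-\sqrt{\Lambda^2-N^2r^2/4}\Big],\qquad\Lambda=\tfrac14N^2(1-r^2)+\tfrac12Nr^2.$$

The analytic bound of Ref. [2] has $N/2$ in place of $Nr^2/2$, and is weaker for $0<r<1$.

## V. Lattice states

### A. General lattice states

For a single site, $a=|i\rangle\langle i|$. Let $\gamma>0$, and let $\pi_k$ be the weight of the $k$th natural orbital on this site. Then

$$C=\sum_{k,l}\Big(\frac{2\lambda_k\lambda_l}{\lambda_k+\lambda_l}-\lambda_k\lambda_l\Big)\pi_k\pi_l. \tag{18}$$

No optimization remains in Eq. (7), even when $\gamma$ is degenerate. In each eigenspace of $\gamma$, choose a basis in which at most one vector overlaps the site, with positive overlap. Then $Y$ is the direct sum of a zero block and the matrix

$$\frac{2\sqrt{\lambda_k\pi_k}\sqrt{\lambda_l\pi_l}}{\lambda_k+\lambda_l},$$

in which the $\lambda_k$ are distinct. This rescaled Cauchy matrix has all minors positive, so its eigenvalues are positive and simple [12]. On the zero block $a$ vanishes, and $e=0$. Thus $K=\sum_kp_ke(\psi_k)$, summed over the nonzero eigenvalues of $Y$.

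### B. Lattice states with equivalent sites

We now prescribe only the condensate fraction. In this subsection $k=s-1$. Put

$$f_c=\frac{4(s-1)}{s^2},\qquad f_*=\min(f,f_c),\qquad q=\frac{1-f}{1-f_*},$$

$$u=\sqrt{\frac{f_*}{s}}+\sqrt{\frac{k(1-f_*)}{s}},\qquad w=\sqrt{\frac{f_*}{s}}-\sqrt{\frac{1-f_*}{sk}}, \tag{19}$$

$$e_*=\kappa\Big(\frac{2(u+w)}{u+kw},\,su^2w^2\Big)+(s-2)\,\kappa\big(2u(u+w),\,w^2\big). \tag{20}$$

**Theorem 4.** *Let $1/s<f<1$. Among $N$-boson states with equivalent sites and condensate fraction $f$, whether pure or mixed,*

$$\max\Delta n^2=N^2\,\frac{s-1}{s^2}\,q\,(u^2-w^2)^2+\frac Ns\,(1-q+q\,e_*)+o(N). \tag{21}$$

*For $f\ge f_c$, the first term equals $N^2(1-f)/(s-1)$ and*

$$e_*=\frac1{s-1}+(s-2)\Big(1-\sqrt{1-\tfrac{2}{s(s-1)}}\Big).$$

*Moreover, for every $N\geq2$, every such state satisfies*

$$\Delta n^2\le(N-1)^2\,\frac{1-f}{s-1}+(2N-1)\,\frac{s-1}{s^2}. \tag{22}$$

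The one-particle optimization behind the leading term, including the threshold $f_c$, was solved by Rungta and Caves [13] for the tangle of isotropic states, following Terhal and Vollbrecht [14]. We repeat it because we also need the complete set of optimizers and their stability.

*Proof.* Take $a_i=|i\rangle\langle i|$ for $i=1,\dots,s$, so that $\Delta A^2=s\,\Delta n^2$ and $V=k/s$.

*Reduction to one RDM.* The natural orbitals can be chosen as plane waves. A change of site phases turns the leading one into $g$ without affecting any $\hat n_i$. Averaging the state over all site permutations then preserves $\Delta A^2$ and produces the RDM

$$\gamma_f=f|g\rangle\langle g|+\frac{1-f}{k}\,(1-|g\rangle\langle g|).$$

For the upper bounds it thus suffices to consider $\gamma_f$.

*Optimal orbitals.* Let $h=\alpha-\beta|g\rangle\langle g|$ with $\beta>0$, where $\alpha$ is the maximum of

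$$J(\phi)=\sum_i|\phi_i|^4+\beta|\langle g|\phi\rangle|^2$$

over unit vectors. Then $\mathcal E=\alpha-J\ge0$. Up to a phase, a maximizer is nonnegative and solves

$$2\phi_i^3-\mu\phi_i+\frac\beta s\sum_j\phi_j=0 \tag{23}$$

with a Lagrange multiplier $\mu$. No component vanishes. The roots of this cubic sum to zero, so the components take at most two values.

If there are two values $u>w$, then

$$\mu=2(u^2+uw+w^2),\qquad \frac\beta s\sum_j\phi_j=2uw(u+w).$$

If $u$ occurred at two sites $i$ and $j$, the second variation of $J$ along $|i\rangle-|j\rangle$ would have the sign of $6u^2-\mu>0$. Up to permutations, all maximizers therefore lie on the curve $(u,w,\dots,w)$ with $\tau=w/u\in(0,1]$.

Along this curve,

$$\epsilon:=1-|\langle g|\phi\rangle|^2=\frac ks(u-w)^2,\qquad\rho:=\sum_i\phi_i^4-\frac1s=\epsilon\,(u+w)^2,$$

and $\epsilon$ decreases with $\tau$. We must maximize $\rho-\beta\epsilon$. Equation (23) gives

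$$\frac{d\rho}{d\epsilon}=\beta(\tau)=\frac{2s\tau(1+\tau)}{(1+k\tau)(1+k\tau^2)},\qquad\beta'(\tau)=\frac{2sP(\tau)}{(1+k\tau)^2(1+k\tau^2)^2},$$

where $P(\tau)=1+2\tau-2k^2\tau^3-k^2\tau^4$. For $\tau\le1/k$ we have $P\ge1-\tau^2$. Hence $\rho$ is strictly concave for $\epsilon\ge1-f_c$, which corresponds to $\tau\le1/k$.

By the Cauchy–Schwarz inequality, $(u+w)^2\le s/k$. Thus $\rho\le(s/k)\epsilon$, with equality only at $\epsilon=0$ and $\epsilon=1-f_c$. Also, $\beta(1/k)=s/k$.

Now fix $u,w$ by Eq. (19), so that $\epsilon=1-f_*$, and choose $\beta=\beta(w/u)\le s/k$. The preceding facts show that the maximizers are exactly the $s$ translates $\psi_j$ of $(u,w,\dots,w)$, together with $g$ if $f\ge f_c$. Their values of $\langle a\rangle$ are distinct, which gives property 1. Property 3 follows from

$$\gamma_f=\frac qs\sum_j|\psi_j\rangle\langle\psi_j|+(1-q)|g\rangle\langle g|. \tag{24}$$

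In particular, $C=q\,(k/s)(u^2-w^2)^2\le s(1-f)/k$, with equality for $f\ge f_c$. Theorem 1 implies $\Delta A^2\le(N-1)^2C+(2N-1)V$, and Eq. (22) follows.

*Stability and zero-point energies.* At a real maximizer $\psi$, with $Q=1-|\psi\rangle\langle\psi|$,

$$G_m=\mu-2\,\mathrm{diag}(\psi_i^2)-\beta|g\rangle\langle g|,\qquad W:=\sum_i|v_i\rangle\langle v_i|=Q\,\mathrm{diag}(\psi_i^2)\,Q.$$

The second variation of $\mathcal E$ is $G_m$ in imaginary directions and $G_m-4W$ in real directions. The two matrices are simultaneously diagonal on $\psi^\perp$, with the following eigenvalues.

| Orbital and modes | Number | $G$ | $W$ | $G-4W$ |
|---|---|---|---|---|
| $\psi_j$, zero-sum vectors on the $k$ equal sites | $s-2$ | $2u(u+w)$ | $w^2$ | $2(u-w)(u+2w)$ |
| $\psi_j$, tangent to the curve | $1$ | $\frac{2(u+w)}{u+kw}$ | $su^2w^2$ | $\frac{2(1-\tau)P(\tau)}{(1+k\tau)(1+k\tau^2)^2}$ |
| $g$, if $f\ge f_c$ | $k$ | $s/k$ | $1/s$ | $\frac{(s-2)^2}{sk}$ |

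All entries are positive, since the last row occurs only for $s\ge3$. By compactness, property 2 holds.

Summing $\kappa(G,W)$ over the modes gives $e(\psi_j)=e_*$ and $e(g)=1$. In any decomposition of $\gamma_f$ into maximizers, the expectation value of $|g\rangle\langle g|$ forces total weight $q$ on the $\psi_j$. Thus $K=1-q+qe_*$, and Theorem 2 gives the upper bound in Eq. (21). For $f\ge f_c$ we have $u=kw=\sqrt{k/s}$, which gives the stated value of $e_*$.

*Attainability.* Carry out Step 5 with the decomposition (24) and shift-invariant $\sigma$. Choose the $\Phi_j$ and $U_j$ as translates of $\Phi_1$ and $U_1$. For the branch $g$ take $U=1$. Its Gaussian ground state is shift invariant, because it is unique and overlaps the vacuum.

Then $\Psi_\sigma$ is shift invariant, and the fixed-point argument applies within the shift-invariant matrices. It yields pure states with equivalent sites and RDM $\gamma_f$ that attain Eq. (21). ∎

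As $f\to1/s$, Eq. (21) tends to the value $N^2(s-1)/s^2$ of Ref. [1]. For every larger $f$, the leading coefficient is strictly smaller. For example, three sites with $f=8/9$ allow $N^2/18$ at leading order, a quarter of the earlier bound.

The optimal states also change character at $f_c$. Below it they have $s$ partly localized branches, and above it they acquire an additional uniform branch.

## VI. Conclusions

We have determined the maximal variance of a one-body observable at fixed RDM through order $N$. It is attained to this order by the cat states (15), whose branches are squeezed condensates. Table I compares the results with the bounds that ignore fragmentation.

**Table I.** Maximal number fluctuations. The entries in the last column are exact up to $o(N)$.

| System and constraint | Bound of Ref. [1] | Maximum |
|---|---|---|
| Two sites, given $\gamma$ | $N^2/4$ | $N^2\lambda_1\lambda_2+\frac N2\big(1-\sqrt{1-r^2}\big)$ |
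| One of $s$ sites, given $\gamma$ | $N^2/4$ | $N^2C+NK$, Eqs. (7), (16), (18) |
| Equivalent sites, $1/s<f<f_c$ | $N^2\frac{s-1}{s^2}$ | $N^2\frac{s-1}{s^2}(u^2-w^2)^2+\frac Nse_*$ |
| Equivalent sites, $f_c\le f<1$ | $N^2\frac{s-1}{s^2}$ | $N^2\frac{1-f}{s-1}+\frac Ns(1-q+qe_*)$ |

Although number fluctuations do not identify a state, Eqs. (3) and (22) turn them into rigorous constraints on its RDM at any particle number. In particular, on-site fluctuations of order $N^2$ on equivalent sites certify a macroscopic depletion.

The expansions hold at fixed $\gamma$ or $f$, and are not claimed to be uniform as complete condensation is approached. The exact minimum of the variance for more than two modes remains open; Theorem 1 only bounds it.
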